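\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\D{\mathcal{D}}
\def\T{\mathcal{T}}
\def\A{\mathcal{A}}
\def\g{\mathfrak{g}}
\def\n{\mathfrak{n}}
\def\bb{\mathfrak{b}}
\def\s{\mathfrak{s}}
\def\ad{\operatorname{ad}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{\bf The finite dimensional filters of reversible signals, and new filters for non reversible diffusion processes.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Markov signal is observed in additive Gaussian noise, either at discrete times or continuously. We determine the reversible signals, on an arbitrary state space, whose filter is finite dimensional for at least one initial distribution. Assuming only that a ground state exists, we prove that the filter is then the product of a Kalman filter and of a filter of finite state type. For a reversible elliptic diffusion observed continuously, in any dimension, only the Kalman filter remains. The situation changes without reversibility. We construct ergodic diffusions in the plane, with constant nondegenerate noise and linear observation, whose filter is an explicit mixture with a fixed number of components. These filters are finite dimensional, although their Lie algebra is infinite dimensional.
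\end{abstract}

\section{Introduction}

Suppose that a Markov signal $(X_t)$ is seen through a function $h$ and an additive Gaussian noise. The filter is the conditional distribution of the current state given the past observations. It obeys a recursion in a space of measures, and it is called finite dimensional when a bounded number of real statistics determines it at all times. The classical examples are the Kalman filter and the filter of a finite state chain (Wonham (1965)). Bene\v{s} (1981) added diffusions which become linear after a conjugation of the generator; see also Daum (1986). Whether there are others is one of the oldest questions of the subject. Campillo and Corso (2026) give a recent account.

In discrete time, Sawitzki (1981), Ferrante and Runggaldier (1990) and Runggaldier and Spizzichino (2001) gave conditions in terms of exponential families and Laplace transforms. These conditions do not provide a list of the admissible signals. The scarcity of examples led Chaleyat-Maurel and Genon-Catalot (2006) to introduce mixture filters whose number of components may grow with time. Papaspiliopoulos and Ruggiero (2014) extended their method by duality.

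In continuous time, Brockett and Clark (1980) and Mitter (1979) attached to the problem a Lie algebra of operators, the estimation algebra. It gives nonexistence theorems (Hazewinkel, Marcus and Sussmann (1983), Chaleyat-Maurel and Michel (1984)). Finite dimensional estimation algebras have been studied for gradient drifts (Tam, Wong and Yau (1990)), in maximal rank (Yau and Hu (2005)), in lower rank (Jiao and Yau (2024)) and on closed manifolds (Kang, Salmon and Yau (2024)). This programme concerns filters which work for all initial distributions at once. It leaves aside those which are finite dimensional for particular initial distributions only, because their estimation algebra may be infinite dimensional.

In what follows, we start from the filter itself and from a single initial distribution. Section \ref{cond} states the main result, Theorem \ref{main}. For a reversible signal with a ground state, a finite dimensional filter exists if and only if the observable part of the model is the product of a Gaussian model and of a finite one. The state space is arbitrary, the signal may jump, and $h$ need not be smooth. The proof of necessity has two parts. In Section \ref{lie}, we show that reversibility forces a certain Lie algebra to be finite dimensional. In Section \ref{split}, the Gaussian form of the noise is used to split this algebra. Section \ref{diff} applies the result to diffusions. In Section \ref{new}, we construct a family of finite dimensional filters for non reversible diffusions which lies outside the classification. Section \ref{concl} indicates what remains open, and three technical lemmas are proved in the Appendix.

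Several ideas come from elsewhere. The tangency argument of Section \ref{lie} is a form of the homomorphism principle of Brockett and Mitter. Proposition \ref{finite} is an algebraic version of the fact that a Killing field is determined by its $1$-jet. The splitting of Section \ref{split} is modelled on the theory of coherent state and highest weight representations (Lisiecki (1991), Neeb (2000)), although we prove it directly. Section \ref{new} uses a quasi-exactly solvable operator of the kind found by Razavy (1980) and Turbiner (1988).

\section{Necessary and sufficient conditions for finite dimensional filters.}\label{cond}

\subsection{The filtering algorithm.}\label{algo}

Let $(X_t)$ be a Markov process with measurable paths on a standard Borel space $\mathcal X$. We assume that it is reversible with respect to a probability $\pi$. Its semigroup $P_t=e^{tL}$ is strongly continuous on $L^2(\pi)$, and the kernel of $L$ consists of the constants. Let $h=(h_1,\dots,h_m)$ have real components in $L^2(\pi)$. The initial distribution is $\rho_0\pi$, with $\rho_0\in L^2(\pi)$. We fix $\Delta>0$ and treat two observation schemes together.

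In the \emph{discrete scheme}, we observe
\[
y_n=h(X_{n\Delta})+w_n,\qquad n\ge0,
\]
where the $w_n$ are standard Gaussian vectors, independent of each other and of the signal. Set
\begin{equation}\label{disc}
g=e^{-|h|^2/2},\qquad K=g^{1/2}P_\Delta\, g^{1/2},\qquad T(y)=e^{y\cdot h}K .
\end{equation}
The operator $K$ is nonnegative and injective, so $K=e^{-\Delta H}$ for a self-adjoint $H\ge0$. By Bayes' formula, the filter at time $n$ has a density proportional to $g^{1/2}\,T(y_n)\cdots T(y_1)p$, where $p=e^{y_0\cdot h}g^{1/2}\rho_0$.

In the \emph{continuous scheme}, we observe
\[
dY_t=h(X_t)\,dt+dW_t ,
\]
where $W$ is a Brownian motion independent of the signal. Set
\begin{equation}\label{cont}
H=-L+\tfrac12|h|^2,\qquad K=e^{-\Delta H},\qquad T(y)=e^{-\Delta(H-y\cdot h)},
\end{equation}
the sums being sums of quadratic forms. As usual, we work with the pathwise form of the filter. If $Y$ is piecewise linear with successive slopes $y_1,\dots,y_n$ on intervals of length $\Delta$, the Feynman--Kac formula gives a density proportional to $T(y_n)\cdots T(y_1)p$, where $p=\rho_0$. The filter for the true path is the limit in probability of the filters for its linear interpolations. This follows from Scheff\'e's lemma applied to the Kallianpur--Striebel weights.

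In both schemes, $T(y)$ is a bounded operator, it extends to an entire function of $y$, and $T(0)=K$.

We say that the filter has \emph{dimension at most $d$} if, for every $n$, it depends on the observations only through the value of some $C^1$ map from the observations into $\R^d$. In the continuous scheme this is required for every $\Delta$. The statistic need not be recursive, and the filter need not be a smooth function of it. The filter is \emph{finite dimensional} if such a $d$ exists.

\subsection{The conditions.}

Our only further assumption is the following.
\begin{itemize}
\item[(A)] The bottom $\lambda_0$ of the spectrum of $H$ is an eigenvalue.
\end{itemize}
It holds whenever $L$ has discrete spectrum, since $K$ is then compact. This covers the ergodic Ornstein--Uhlenbeck, radial Ornstein--Uhlenbeck, Cox--Ingersoll--Ross and Wright--Fisher processes, and irreducible reversible finite chains.

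The operator $K$ is positivity improving. Hence $\lambda_0$ is simple and has a positive unit eigenvector $\Omega$, the ground state (Reed and Simon (1978), Section XIII.12). From now on, we subtract $\lambda_0$ from $H$. This multiplies $K$ and $T(y)$ by a constant and gives $K\Omega=\Omega$.

We now describe the models which will occur. Take integers $k\ge0$ and $N\ge1$, positive numbers $\omega_1,\dots,\omega_k$, a real $m\times k$ matrix $C$, and vectors $b_1,\dots,b_N\in\R^m$. Take also a real symmetric nonnegative $N\times N$ matrix $M$ with a one dimensional kernel. Let $\gamma$ be the standard Gaussian law on $\R^k$. On $\mathcal K=L^2(\gamma)\otimes\R^N$, viewed as a space of functions of $(\xi,l)\in\R^k\times\{1,\dots,N\}$, define
\begin{equation}\label{model}
H_G=\sum_{j=1}^k\omega_j(-\partial_j^2+\xi_j\partial_j),\qquad
\widetilde H=H_G+M,\qquad \widetilde h(\xi,l)=C\xi+b_l .
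\end{equation}
\begin{itemize}
\item[(KW)] For some model (\ref{model}), there is a linear isometry $U:\mathcal K\to L^2(\pi)$ such that
\[
e^{-tH}U=Ue^{-t\widetilde H},\qquad \varphi(h)\,U=U\varphi(\widetilde h)
\]
for all $t>0$ and all bounded measurable $\varphi$.
\end{itemize}
The case $N=1$ is the structure underlying the Kalman and Bene\v{s} filters, and $k=0$ is the one underlying the Wonham filter. The isometry need not be onto, since a part of the signal may be invisible.

\begin{theo}\label{main}
Assume (A). In each of the two schemes, the following statements are equivalent.
\begin{enumerate}
\item The filter is finite dimensional for at least one initial distribution.
\item Condition (KW) holds.
\item The filter is finite dimensional for the stationary initial distribution $\pi$.
\end{enumerate}
In that case, the range of $U$ contains the constants, and the filter has dimension at most $2k+N^2$ for every initial density in this range.
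\end{theo}

\begin{proof}
It is clear that 3 implies 1. Sections \ref{lie} and \ref{split} prove that 1 implies 2. We now assume (KW).

The orthogonal projection $\Pi$ on the range of $U$ commutes with $H$ and with the functions of $h$. This range contains $\Omega$, because $\widetilde H$ has a kernel. In the discrete scheme,
\[
g^{1/2}(\Pi P_\Delta-P_\Delta\Pi)g^{1/2}=0,
\]
so $\Pi$ commutes with $P_\Delta$. In the continuous scheme, the Dirichlet form of $X$ equals the form of $H+\lambda_0-\frac12|h|^2$ on the form domain of $H$. This domain contains the bounded functions of finite energy, so it is a core. Thus $\Pi$ again commutes with $P_\Delta$. In both cases $\Pi1$ is a constant. It is nonzero because $\langle\Pi1,\Omega\rangle=\langle1,\Omega\rangle>0$.

On $\mathcal K$, each $T(y)$ is the tensor product of a Gaussian factor and of an $N\times N$ matrix. So is any product of these operators, including the initial factor $e^{y_0\cdot h}$ of the discrete scheme. The Gaussian factor has the form $f\mapsto\E[e^{\Lambda}f(\xi_{n\Delta})\,|\,\xi_0]$. Here $(\xi_t)$ is the Ornstein--Uhlenbeck process with generator $-H_G$, and $\Lambda$ is bilinear in its path and the observations. Given the two end points, $\Lambda$ is Gaussian, with constant variance and with mean $\alpha\cdot\xi_0+\beta\cdot\xi_{n\Delta}$. The vectors $\alpha,\beta\in\R^k$ are linear in the observations. Together with the matrix factor, they determine the product up to a constant, and hence the filter.
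\end{proof}

\noindent{\bf Remark.} Start the continuous scheme from a density proportional to $U(e^{s\cdot\xi}v_l)$. The filter keeps this form, with
\[
ds=-\operatorname{diag}(\omega_j)\,s\,dt+C^{\top}dY,\qquad
dv_l=-(Mv)_l\,dt+v_l\,b_l\cdot\circ\, dY .
\]
The two recursions do not interact. Theorem \ref{main} says that reversibility allows no interaction.

\section{The Lie algebra of a finite dimensional filter.}\label{lie}

In this section and the next, we assume (A) and that the filter has dimension at most $d$ for some initial distribution. For $y=(y_1,\dots,y_n)\in\R^{mn}$, set
\[
\Psi_n(y)=T(y_n)\cdots T(y_1)\Omega .
\]
We call an eigenvalue of $H$ an \emph{energy}. We write $\partial_iT$ for $\partial T/\partial y^i$ at $y=0$, for $1\le i\le m$.

\subsection{A space of eigenvectors.}

\begin{lemma}\label{rank}
At every point, $\Psi_n$ and its first partial derivatives span a space of dimension at most $d+1$.
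\end{lemma}

\begin{proof}
Consider first $\Phi(y)=T(y_n)\cdots T(y_1)p$, taking $y_0=0$ in the discrete scheme. The vector $\Phi/\|\Phi\|$ is a function of a $C^1$ statistic with values in $\R^d$. On an open set where this statistic has constant rank, its level sets are submanifolds of codimension at most $d$. Hence the bound holds for $\Phi$ on this open set. It is expressed by the vanishing of determinants, so it holds everywhere by analyticity.

Taking $j$ further observations equal to $0$ at the beginning, we may replace $p$ by $K^jp$. By the spectral theorem, $K^jp$ tends to $\langle p,\Omega\rangle\Omega\neq0$. The determinants still vanish in the limit.
\end{proof}

\begin{prop}\label{eigen}
There is a linear space containing $\Omega$, spanned by eigenvectors of $H$, and stable under $H$ and under multiplication by each $h_i$.
\end{prop}

\begin{proof}
Fix $n$ and consider the linear space of analytic functions $y\mapsto\langle e,\Psi_n(y)\rangle$, $e\in L^2(\pi)$. By Lemma \ref{rank}, any $d+2$ of them have linearly dependent gradients everywhere.

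For $j\ge1$, let $\mathcal P_j$ be the space of terms of degree $j$ of those functions which vanish to order at least $j$ at the origin. Taking the lowest order term in the identity $df_1\wedge\dots\wedge df_{d+2}=0$, we see that $\mathcal P_j$ has the same property of dependent gradients. Lemma \ref{poly} of the Appendix gives $\dim\mathcal P_j\le\binom{j+d+1}{j}$.

Therefore the derivatives of $\Psi_n$ at $0$ of order at most $q$ span a space whose dimension is bounded independently of $n$. These spaces increase with $n$, because $\Psi_{n+1}(0,y)=\Psi_n(y)$. Their union $\mathcal W_q$ is thus finite dimensional. Since $\Psi_{n+1}(y,y')=T(y')\Psi_n(y)$, we have
\[
K\mathcal W_q\subset\mathcal W_q,\qquad \partial_iT\,\mathcal W_q\subset\mathcal W_{q+1}.
\]
As $K$ is self-adjoint, $\mathcal W_q$ is spanned by eigenvectors. Let $e\in\mathcal W_q$ have energy $E$. According to the scheme,
\[
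\partial_iT\,e=e^{-\Delta E}\,h_ie
\qquad\mbox{or}\qquad
\partial_iT\,e=\Big(\int_0^\Delta e^{-sE}e^{-(\Delta-s)H}ds\Big)h_ie .
\]
In both cases, $h_ie$ is mapped into $\mathcal W_{q+1}$ by a strictly positive function of $H$. Hence $h_ie\in\mathcal W_{q+1}$. The union of the $\mathcal W_q$ is the required space.
\end{proof}

Let $\D$ be the smallest such space, and let $\D_E$ be its subspace of energy $E$. An operator on $\D$ has \emph{degree} $\omega$ if it maps each $\D_E$ into $\D_{E+\omega}$. We decompose
\[
h_i=\sum_{\omega\in\R}h_i^{\omega},\qquad (h_i^\omega)^*=h_i^{-\omega},
\]
where $h_i^\omega$ has degree $\omega$ and the sum is finite on each vector. Let $I$ be the Lie algebra generated by the identity and all the $h_i^\omega$. It is graded by the degree and stable under adjoints. The space $\D$ is obtained by applying products of elements of $I$ to $\Omega$.

\subsection{Finiteness of the algebra.}

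\begin{prop}\label{orbit}
The space $I\Omega$ has dimension at most $d+1$.
\end{prop}

\begin{proof}
We regard vectors of $L^2(\pi)$ as linear forms on $\D$. The operators $K$, $K^{-1}$ and $a\in I$ act on linear forms by $\langle e,a\Psi\rangle=\langle a^*e,\Psi\rangle$. Let $\T(y)$ be the space of forms spanned by $\Psi_n(y)$ and its first partial derivatives. Let $r\le d+1$ be the largest dimension of $\T(y)$ over all $n$ and $y$, and fix an $n$ for which it is attained. The points of $\R^{mn}$ where $\dim\T(y)=r$ form a dense open set. We call them regular.

Let $y$ be regular, and put $\Psi=\Psi_n(y)$. Append $j+1$ zeros to $y$. The corresponding space contains $K^{j+1}\T(y)$, so it equals $K^{j+1}\T(y)$ by maximality of $r$. Differentiating in the last observation gives
\[
\partial_iT\,K^j\Psi\in K^{j+1}\T(y),\qquad j\ge0 .
\]
If $e\in\D$ annihilates $\T(y)$, it follows that
\[
0=\langle K^{-j-1}e,\ \partial_iT\,K^j\Psi\rangle
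=\sum_\omega\theta(\omega)\,e^{j\Delta\omega}\,\langle h_i^{-\omega}e,\Psi\rangle ,\qquad j\ge0 .
\]
Here $\theta(\omega)=e^{\Delta\omega}$ in the discrete scheme, and $\theta(\omega)=\int_0^\Delta e^{s\omega}ds$ in the continuous one. The sum is finite and $\theta>0$, so each term vanishes. Thus $h_i^\omega\Psi\in\T(y)$.

Near a regular point, the forms $c\Psi_n(y)$, $c>0$, make up an analytic manifold of dimension $r$ with tangent spaces $\T(y)$. As coordinates, we can take their values on $r$ elements of $\D$. We have shown that the linear vector fields $\Psi\mapsto h_i^\omega\Psi$ are tangent to this manifold, and so is the identity. Their brackets are then tangent as well. No question of domain arises, since $\langle e,a\Psi\rangle$ is the value of $\Psi$ on the single vector $a^*e\in\D$.

Hence $\dim I\Psi_n(y)\le r$ at regular points. This closed condition extends to $y=0$, where $\Psi_n(0)=\Omega$.
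\end{proof}

From now on, we complexify $\D$ and $I$. The next step uses the stability of $I$ under adjoints, which comes from reversibility.

\begin{prop}\label{finite}
The Lie algebra $I$ is finite dimensional.
\end{prop}

\begin{proof}
Let $\D^{(j)}$ be spanned by the products of at most $j$ elements of $I$ applied to $\Omega$. If $c\in I$ and $c\Omega=0$, then $c$ preserves each $\D^{(j)}$, because
\begin{equation}\label{leibniz}
c\,a_1\cdots a_j\Omega=\sum_{i=1}^j a_1\cdots a_{i-1}[c,a_i]\,a_{i+1}\cdots a_j\Omega .
\end{equation}
Suppose moreover that $c$ vanishes on $\D^{(1)}=I\Omega$. Then $[c,a]\Omega=0$ for all $a\in I$. By (\ref{leibniz}), $c$ now maps $\D^{(j)}$ into $\D^{(j-1)}$. So each vector of $\D$ is killed by a power of $c$. If $c^*=-c$, this forces $c=0$, since $\|cv\|^2=-\langle v,c^2v\rangle$.

The elements of $I$ which vanish on $I\Omega$ have finite codimension. Indeed, $c\mapsto c\Omega$ has finite dimensional range, and its kernel acts on the finite dimensional space $I\Omega$. Hence the elements with $c^*=-c$ form a finite dimensional real space. They span $I$ over $\C$.
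\end{proof}

\section{The Gaussian part and the finite part.}\label{split}

Set $\g=I+\C H$. This is a finite dimensional Lie algebra, in which $I$ is an ideal. Its subspace of degree $\omega$ is $\g_\omega=\{a:[H,a]=\omega a\}$. Every ideal is therefore graded. Only finitely many $h_i^\omega$ are nonzero, so $h_i\in I$.

Let $\g_+$ be the sum of the $\g_\omega$ with $\omega>0$. Elements of negative degree kill $\Omega$, and elements of degree $0$ map it to a multiple of itself. By the Poincar\'e--Birkhoff--Witt theorem, $\D$ is spanned by the products of elements of $\g_+$ applied to $\Omega$. In particular, the vectors of energy below any given bound span a finite dimensional space. We shall use two consequences repeatedly.
\begin{itemize}
\item[(P1)] An element of degree $0$ which commutes with $\g_+$ is a scalar.
\item[(P2)] An element $a$ of degree $\omega>0$ which commutes with $a^*$ is zero. Indeed, $\|av\|=\|a^*v\|$, so that $a$ vanishes on $\D_E$ as soon as it vanishes on $\D_{E-\omega}$.
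\end{itemize}

\subsection{Energy bounds.}

For $\alpha\ge0$, let $\n_\alpha$ be the space of $a\in\g$ such that, for some constant $c$,
\[
\|av\|\le c\,\|(1+H)^\alpha v\|,\qquad v\in\D .
\]
This means that each homogeneous component of $a$ has norm $O((1+E)^\alpha)$ on $\D_E$. Thus $\n_\alpha$ is graded and stable under adjoints. The following lemmas are proved in the Appendix.

\begin{lemma}\label{linear}
If $c\in\g_0$ is Hermitian, then $\g_+$ has a basis of joint eigenvectors of $\ad H$ and $\ad c$. Moreover, $\n_1=\g$.
\end{lemma}

\begin{lemma}\label{ideal}
The spaces $\n_0$ and $\n_{1/2}$ are ideals of $\g$.
\end{lemma}

The Gaussian form of the noise enters through the next statement.

\begin{prop}\label{half}
We have $I\subset\n_{1/2}$. Every element of $I$ of degree $0$ is bounded.
\end{prop}

\begin{proof}
Let $e$ be a unit vector of energy $E$. In the continuous scheme, $-L\ge0$ gives $\|\,|h|e\|^2\le2(\lambda_0+E)$. In the discrete scheme, $g^{-1/2}e=e^{\Delta(\lambda_0+E)}P_\Delta\, g^{1/2}e$, and Jensen's inequality gives
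\[
\exp\big(\tfrac12\|\,|h|e\|^2\big)\le\|g^{-1/2}e\|^2\le e^{2\Delta(\lambda_0+E)} .
\]
In both cases, the generators of $I$ lie in $\n_{1/2}$. By Lemma \ref{ideal}, $I\subset\n_{1/2}$.

Let $c\in I$ be Hermitian of degree $0$, with $c\Omega=c_0\Omega$. Choose a basis $(u_j)$ of $\g_+$ such that $[H,u_j]=\eta_ju_j$ and $[c,u_j]=\kappa_ju_j$. The vector $u_j^n\Omega$ has energy $n\eta_j$, and $c$ multiplies it by $c_0+n\kappa_j$. Since $c\in\n_{1/2}$, whenever $\kappa_j\ne0$ there is an $n_j$ such that $u_j^{n_j}\Omega=0$.

In a product of $u_j$'s applied to $\Omega$, the factors can be permuted modulo shorter products. By induction on the length, $\D$ is therefore spanned by products in which each $u_j$ with $\kappa_j\neq0$ occurs fewer than $n_j$ times. These products are eigenvectors of $c$, with finitely many possible eigenvalues. Hence $c$ is bounded. A general element of degree $0$ is a linear combination of two Hermitian ones.
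\end{proof}

\subsection{The splitting.}

Let $\bb=I\cap\n_0$ be the ideal of bounded elements of $I$.

\begin{prop}\label{levi}
We have $\bb=\s\oplus\C$, where $\s=[\bb,\bb]$ is semisimple or zero. There are positive numbers $\omega_j$ and elements $a_j\in I$ of degree $\omega_j$, $1\le j\le k$, which commute with $\bb$ and satisfy
\[
[a_i,a_j]=0,\qquad [a_i^*,a_j]=\delta_{ij},\qquad
I=\bb\oplus\operatorname{span}\{a_j,a_j^*:1\le j\le k\}.
\]
\end{prop}

\begin{proof}
Suppose that the radical of $\bb$ is larger than $\C$. Let $\mathfrak a$ be the last term of its derived series which is not contained in $\C$. It is an ideal of $\g$, stable under adjoints, and $[\mathfrak a,\mathfrak a]\subset\C$. If $a\in\mathfrak a$ has positive degree, then $[a^*,a]$ is a scalar $\kappa$, and $\|a^n\Omega\|^2=n!\,\kappa^n$. Since $a$ is bounded, $\kappa=0$, and $a=0$ by (P2). So $\mathfrak a\subset\g_0$. Then $[\mathfrak a,\g_+]\subset\mathfrak a\cap\g_+=0$, and (P1) gives a contradiction.

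By Levi's theorem, $\bb=\s\oplus\C$. The algebra $\s$ is an ideal of $\g$, and its derivations are inner. Hence
\begin{equation}\label{central}
\g=\s\oplus\g',\qquad I=\s\oplus I',
\end{equation}
where $\g'$ is the centralizer of $\s$ and $I'=I\cap\g'$. By Proposition \ref{half}, the elements of $I'$ of degree $0$ lie in $\bb\cap\g'=\C$.

We claim that two homogeneous elements of $I'$ commute unless their degrees are opposite. Let $\omega$ be the largest degree in $I'$. Take $a,b\in I'$ of degrees $\omega$ and $\eta$, with $0<\eta<\omega$. Then $[b,a]=0$. Put $u=[b^*,a]$, which has degree $\omega-\eta>0$. As $[b,b^*]$ and $[a^*,a]$ are scalars, Jacobi's identity gives
\[
[b,u]=[[b,b^*],a]+[b^*,[b,a]]=0,\qquad
[a^*,u]=[[a^*,b^*],a]+[b^*,[a^*,a]]=0 .
\]
So $u$ commutes with $u^*=[a^*,b]$, and $u=0$ by (P2). Thus the elements of degree $\pm\omega$ commute with all those of degree in $(-\omega,\omega)$.

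The latter span a subalgebra. Indeed, if a bracket $a$ of two of them has degree $\pm\omega$, then $a^*$ commutes with both, hence with $a$, and so $a=0$. The same argument applies to this subalgebra, and the claim follows by induction on the number of degrees.

On each subspace of $I'$ of positive degree, $[a^*,a]=\|a\Omega\|^2$ is a positive definite form, by (P2). We take for $(a_j)$ the union of orthonormal bases of these subspaces.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
By (\ref{central}), we can write $H=M+H'$, with $M\in\bb$ and $H'\in\g'$. These two operators commute, so $H'$ has degree $0$. After moving a scalar from $H'$ to $M$, we may assume that $H'\Omega=0$.

Let $V$ be spanned by the products of elements of $\bb$ applied to $\Omega$. The operators $H'$ and $a_j^*$ commute with $\bb$ and kill $\Omega$, so they vanish on $V$. Thus $H$ coincides on $V$ with the bounded operator $M$. It follows that $V$ has a finite dimension $N$.

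All these spaces are stable under complex conjugation. We may therefore choose the $a_j$ real and return to real vector spaces. By Proposition \ref{levi}, $\D$ is spanned by the vectors $a_1^{n_1}\cdots a_k^{n_k}v$, $v\in V$. Their inner products are those of the Hermite polynomials $(\xi_1-\partial_1)^{n_1}\cdots(\xi_k-\partial_k)^{n_k}1$ tensored with $v$. This defines an isometry $U$ from $L^2(\gamma)\otimes V$ onto the closure of $\D$. Under $U$, the operator $a_j+a_j^*$ corresponds to $\xi_j$, and $H$ corresponds to $H_G+M$.

Since $h_i$ is a real symmetric element of $I$, it has the form
\[
h_i=\sum_jC_{ij}(a_j+a_j^*)+B_i ,
\]
where $B_i\in\bb$ is symmetric and acts on the factor $V$. The $h_i$ commute, so the $B_i$ commute. In an orthonormal basis of $V$ which diagonalizes them, $h$ corresponds to $C\xi+b_l$.

Finally, let $s\in\R^m$ and $v\in\D$. The operator $s\cdot h$ belongs to $\n_{1/2}$ and shifts the energy by bounded amounts, so $\|(s\cdot h)^nv\|=O(c^n\sqrt{n!})$ for some $c$. Summing the exponential series gives $e^{is\cdot h}U=Ue^{is\cdot\widetilde h}$. The same relation follows for all bounded measurable functions of $h$. This is (KW).
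\end{proof}

\section{Reversible diffusion processes.}\label{diff}

For diffusions, the finite part disappears under natural hypotheses.

\begin{theo}\label{kalman}
Assume (A), and that the filter is finite dimensional for some initial distribution. Suppose that we are in one of the following cases.
\begin{enumerate}
\item The scheme is continuous, $X$ is an elliptic diffusion with smooth coefficients on a manifold, and $h$ is smooth.
\item The scheme is discrete, $\mathcal X$ is a connected separable metric space, $\pi$ has full support, and $h$ is continuous and injective.
\end{enumerate}
Then (KW) holds with $N=1$. In the stationary regime, the process $(h(X_t))$ in case 1, or the sequence $(h(X_{n\Delta}))$ in case 2, has the law of an affine image of a finite dimensional Gaussian Markov process.
\end{theo}

\begin{proof}
We use the model constructed in Section \ref{split}.

In case 1, the elements of $\D$ are smooth, by elliptic regularity, and $H$ acts on them as a differential operator of order two. Hence $(\ad h_i)^3H=0$. In the model, this reads $(\ad B_i)^3M=0$. Since $B_i$ is diagonal, it commutes with $M$, and therefore preserves the kernel of $M$. The polynomials in $\xi$ with values in this kernel form a space which contains the ground state and is stable under $\widetilde H$ and $\widetilde h$. By minimality of $\D$, $N=1$.

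The restriction of $-L$ to the range of $U$ is then $H_G+\lambda_0-\frac12|C\xi+b_1|^2$. Up to conjugation by $\gamma^{1/2}$, this is a Schr\"odinger operator with a quadratic potential. It is nonnegative, and $U^{-1}1$ is an eigenvector with eigenvalue $0$. The potential must therefore be strictly convex, and the eigenvector is Gaussian. Conjugating by it gives an Ornstein--Uhlenbeck generator. Since $U$ intertwines the semigroups and the functions of $h$, the finite dimensional distributions are as stated.

In case 2, the range of $U$ contains all bounded functions of $h$, and these are dense in $L^2(\pi)$. So the bounded functions of $\widetilde h$ have a cyclic vector. This forces $C$ to be injective and the parallel affine spaces $b_l+C\R^k$ to be distinct. The set $h(\mathcal X)$ is connected and dense in their union. Hence $N=1$.

By (\ref{disc}), $U^{-1}P_\Delta U$ then has, in $L^2(d\xi)$, a kernel which is the exponential of a quadratic polynomial. After a linear change of variables, this kernel is proportional to a product of kernels
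\[
\exp\big(\beta\xi\xi'-\alpha(\xi^2+\xi'^2)+\delta(\xi+\xi')\big),\qquad\beta>0 .
\]
Such an operator is bounded and has an eigenvector only if $2\alpha>\beta$. It is then a Mehler operator, whose ground state is Gaussian, and we conclude as before.
\end{proof}

For instance, suppose that an ergodic Cox--Ingersoll--Ross, radial Ornstein--Uhlenbeck or Wright--Fisher process is observed with $h(x)=x$, in either scheme. These processes are not Gaussian. So no initial density in $L^2(\pi)$ gives a finite dimensional filter.

\section{New finite dimensional filters for non reversible diffusions.}\label{new}

Without reversibility, the Gaussian recursion can drive the finite one. We show that this happens for elliptic diffusions in the plane, in the continuous scheme.

\subsection{The signal.}\label{signal}

Fix an integer $N\ge1$ and write $(x,z)$ for a point of $\R^2$. Let $\Sigma$ be the $2\times2$ matrix with diagonal entries $1$ and off-diagonal entries $\frac12$. Consider
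\[
\A=\tfrac12\partial_x^2+\tfrac12\partial_x\partial_z+\tfrac12\partial_z^2-2x\,\partial_x-\sinh z\,\partial_z+N\cosh z .
\]
Its useful property is the identity
\begin{equation}\label{qes}
\A\,e^{sx+jz}=e^{sx}\Big[\Big(\frac{s^2+sj+j^2}{2}-2sx\Big)e^{jz}+\frac{N-j}{2}\,e^{(j+1)z}+\frac{N+j}{2}\,e^{(j-1)z}\Big],
\end{equation}
in which the range $-N\le j\le N$ is preserved. As in Bene\v{s} (1981), we absorb the term $\frac12x^2$ of the filtering equation by a conjugation. Put $\A_1=\A+\frac12x^2$.

\begin{lemma}\label{ground}
Let $V=e^{x^2/2}(\cosh z)^{N+1}$. There are a real number $c$ and a smooth $\phi>0$ such that $\A_1\phi=c\phi$ and $\phi/V$ is bounded. The operator $\widehat L=\phi^{-1}(\A_1-c)\phi$ generates a nonexplosive ergodic diffusion. Its invariant probability $\pi$ integrates $V^2/\phi$.
\end{lemma}

\begin{proof}
For $F=e^{ax^2}(\cosh z)^b$, a direct computation gives
\[
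\A_1F/F=(2a^2-4a+\tfrac12)x^2-(b-N)\cosh z+O(1+|x|).
\]
This tends to $-\infty$ at infinity, both for $F=V$ and for $F=V^2$.

Let $\phi_R$ be the positive Dirichlet eigenfunction of $\A_1$ on the disc of radius $R\ge1$, with $\phi_R(0)=1$. Its eigenvalue $c_R$ increases with $R$. At a maximum point of $\phi_R/V$, we have $c_1\le c_R\le\A_1V/V$. So $c_R$ is bounded, and these maximum points stay in a fixed compact set. By Harnack's inequality, $\phi_R/V$ is bounded uniformly for large $R$. Elliptic estimates give a subsequence converging to the required $\phi$.

The operator $\widehat L$ is elliptic and kills the constants. The function $\mathcal V=V^2/\phi$ tends to infinity and satisfies
\begin{equation}\label{lyap}
\widehat L\mathcal V\le-\mathcal V+\mathrm{const}.
\end{equation}
The remaining assertions follow from the usual Lyapunov criteria (Khasminskii (2012), Chapters 3 and 4).
\end{proof}

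The probability $\pi$ has a smooth positive density, which we write $\phi\psi$. We define the signal $X=(X^1,X^2)$ by reversing time in the stationary diffusion with generator $\widehat L$. It is an ergodic diffusion with the same invariant probability, and it solves
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\Sigma^{1/2}dB_t,\qquad b(x,z)=(2x,\sinh z)+\Sigma\nabla\log\psi(x,z).
\end{equation}
The function $\psi$ is a positive solution of $\A_1^*\psi=c\psi$, the adjoint being taken with respect to Lebesgue measure. A linear change of coordinates turns $\Sigma$ into the identity. The observation is
\begin{equation}\label{obs}
dY_t=X_t^1\,dt+dW_t .
\end{equation}

\subsection{The class of distributions and the filter.}

For $s\in\R$ and positive $v_{-N},\dots,v_N$, let $\nu_{s,v}$ be the probability with density proportional to $\psi F_{s,v}$, where
\[
F_{s,v}(x,z)=e^{sx}\sum_{j=-N}^Nv_je^{jz}.
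\]
This function is integrable by Lemma \ref{ground}, since $F_{s,v}=o(V^2)$ at infinity. The law $\nu_{s,v}$ is a mixture of $2N+1$ distributions with a common parameter $s$. The class thus has the form used by Chaleyat-Maurel and Genon-Catalot (2006), with a mixture length which will not grow.

\begin{theo}\label{hybrid}
Consider the model (\ref{sde})-(\ref{obs}), with initial distribution $\nu_{s(0),v(0)}$.
\begin{enumerate}
\item The filter at time $t$ is $\nu_{s(t),v(t)}$, where
\begin{equation}\label{rec}
\begin{aligned}
ds&=-2s\,dt+dY_t,\\
\dot v_j&=\tfrac12(sj+j^2)v_j+\tfrac12(N-j+1)v_{j-1}+\tfrac12(N+j+1)v_{j+1},
\end{aligned}
\end{equation}
with $v_{\pm(N+1)}=0$.
\item The smallest possible dimension of this filter is $2N+1$.
\item The two vector fields of (\ref{rec}), acting on $s$ and on $v$ modulo scalars, generate an infinite dimensional Lie algebra.
\end{enumerate}
\end{theo}

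The Kalman, Bene\v{s} and Wonham filters, and their products, have finite dimensional Lie algebras. Assertions 2 and 3 show that (\ref{rec}) is a minimal filter which cannot be brought to one of these forms.

\begin{proof}
1. Suppose first that $Y$ is piecewise linear, with derivative $u$. Let $Z$ be the diffusion with generator $\widehat L$. By time reversal, the filter has a density with respect to $\pi$ proportional to
\begin{equation}\label{fk}
\E_{x,z}\Big[\exp\Big(\int_0^t\big(u(t-r)Z^1_r-\tfrac12(Z^1_r)^2\big)dr\Big)\,G_0(Z_t)\Big],
\qquad G_0=F_{s(0),v(0)}/\phi .
\end{equation}
The solution of (\ref{rec}) keeps positive coordinates $v_j$. Set
\[
F_t=\exp\Big(\tfrac12\int_0^ts(r)^2dr\Big)F_{s(t),v(t)} .
\]
By (\ref{qes}), $\partial_tF_t=(\A+ux)F_t$. Therefore $G_t=e^{-ct}F_t/\phi$ satisfies
\[
\partial_tG_t=(\widehat L+ux-\tfrac12x^2)G_t .
\]
Apply It\^o's formula up to the exit time from a large disc. The exponential weight in (\ref{fk}) is bounded. Also $G_r=o(\mathcal V)$ at infinity, uniformly for $r\le t$. By (\ref{lyap}), the boundary term tends to $0$ with the inverse of the radius. Hence (\ref{fk}) equals $G_t(x,z)$. Multiplying by the density $\phi\psi$ gives $\nu_{s(t),v(t)}$.

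The solution of (\ref{rec}) is continuous in $Y$ for the uniform norm. The formula thus extends to the true observation path by interpolation, as in Section \ref{algo}.

2 and 3. Let $D=\operatorname{diag}(j)$. Let $E_j$, $-N\le j<N$, be the elementary matrix sending the $j$-th basis vector to the $(j+1)$-th. Put
\[
J_+=\tfrac12\sum_j(N-j)E_j,\qquad J_-=\tfrac12\sum_j(N+j+1)E_j^{\top}.
\]
We identify a matrix function $Q(s)$ with the vector field $\dot v=Q(s)v$. The bracket of two such fields is minus their commutator. The two fields of (\ref{rec}) are $\partial_s$ and
\[
\mathcal F=-2s\,\partial_s+\tfrac12(sD+D^2)+J_++J_- .
\]

Let $\mathcal I$ be the ideal generated by $\partial_s$ in their Lie algebra. It contains $[\partial_s,\mathcal F]+2\partial_s=\frac12D$. Bracketing $\mathcal F$ once and twice with $D$ shows that it contains $J_+$ and $J_-$. So $\mathcal I$ is stable under brackets with $\mathcal F'=\mathcal F-J_+-J_-$. For a polynomial $P$,
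\[
[\mathcal F',P(s)E_j]=-\Big(2sP'(s)+\big(\tfrac s2+j+\tfrac12\big)P(s)\Big)E_j .
\]
After $n$ brackets, $J_+$ becomes $\frac12\sum_j(N-j)P_{n,j}(s)E_j$, where $P_{n,j}$ has degree $n$ and $P_{n,j}(0)=(-j-\frac12)^n$. These fields are linearly independent, which proves 3.

By Vandermonde's formula, their values at $s=0$ span all the $E_j$. Starting from $J_-$, we obtain the $E_j^\top$ in the same way. The values at $s=0$ of the polynomial matrix fields in $\mathcal I$ form a Lie algebra, which therefore contains $\mathfrak{sl}_{2N+1}(\R)$. The space of these fields is stable under $\partial_s$, hence under translations in $s$. It follows that $\mathcal I$ spans the tangent space at every point of the state space, whose dimension is $1+2N$.

This is the strong accessibility rank condition. For an analytic system, it implies that the end point map has a surjective differential at some smooth control $u$ (Sontag (1992)). Surjectivity persists when $u$ and the finitely many variations needed are approximated by step functions on a fine regular grid. The law $\nu_{s,v}$ determines $s$, and determines $v$ up to a scalar. By the argument of Lemma \ref{rank}, no $C^1$ statistic with fewer than $2N+1$ components can determine the filter.
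\end{proof}

\section{Concluding remarks.}\label{concl}

We do not classify the finite dimensional filters of non reversible signals. Theorem \ref{hybrid} shows that such a classification cannot be read from the list of finite dimensional estimation algebras, even for diffusions in the plane with constant nondegenerate noise. We do not know whether every example is a linear recursion driving a projective one, as in (\ref{rec}).

For a discretized reversible diffusion and a non injective $h$, Theorem \ref{main} gives the product structure, but we have not excluded $N>1$. For non Gaussian noises, the bound of Proposition \ref{half} is no longer available. Noncompact algebras such as $\mathfrak{sl}_2(\R)$, which governs the radial Ornstein--Uhlenbeck process, should then be expected in Section \ref{split}.

\section{Appendix}

\subsection{Polynomials with dependent gradients.}

\begin{lemma}\label{poly}
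Let $\mathcal P$ be a linear space of polynomials of degree at most $j$ on $\R^q$. If their gradients span at each point a space of dimension at most $r$, then $\dim\mathcal P\le\binom{j+r}{j}$.
\end{lemma}

\begin{proof}
Choose a point where the rank $r'\le r$ of the gradients is maximal. Near this point, the common level sets of $\mathcal P$ form a foliation of codimension $r'$. Choose an affine plane of dimension $r'$ through the point, transverse to the foliation. An element of $\mathcal P$ which vanishes on the plane vanishes on an open set, and so is zero. Thus restriction to the plane is injective, and the bound follows.
\end{proof}

\subsection{Energy bounds.}

\noindent{\em Proof of Lemma \ref{linear}.}
The operator $c$ is diagonalizable on each $\D_E$, with real eigenvalues. Let $P$ be a nonzero polynomial such that $P(\ad c)=0$ on $\g$. For $a\in\g$, the matrix element of $a$ between two eigenvectors of $c$ vanishes unless the difference of their eigenvalues is a real root of $P$. So $\ad c$ is killed by a polynomial with simple real roots, and is diagonalizable. It commutes with $\ad H$, which gives the basis.

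The space $\D_E$ is spanned by products of $O(E)$ elements of this basis applied to $\Omega$. Hence the eigenvalues of $c$ on $\D_E$ are $O(1+E)$. This proves that $\g_0\subset\n_1$.

Write $\|a\|_E$ for the norm of the restriction of $a$ to $\D_E$. If $a$ has degree $\omega>0$, then $a^*a=aa^*+[a^*,a]$ gives
\[
\|a\|_E^2\le\|a\|_{E-\omega}^2+O(1+E).
\]
Iterating, $\|a\|_E=O(1+E)$. Negative degrees follow by taking adjoints.\qed

\medskip
\noindent{\em Proof of Lemma \ref{ideal}.}
Let $b\in\g$ satisfy $b^*=-b$; such elements span $\g$. By Lemma \ref{linear}, and since $b$ shifts the energy by at most some $\bar\omega$,
\[
\|b^nv\|\le c^n\prod_{j<n}(1+E+j\bar\omega)\,\|v\|
\]
when the components of $v\in\D$ have energies at most $E$. Hence the series $e^{tb}v=\sum_nt^nb^nv/n!$ converges in the graph norm of every power of $H$, for $|t|<t_0$, with $t_0>0$ independent of $v$.

For real $t$, the map $e^{tb}$ preserves inner products. Every $a\in\g$ extends to the closure of $\D$ in the graph norm of $H$. Comparing Taylor series gives
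\[
a\,e^{tb}v=e^{tb}a_tv,\qquad a_t=e^{-t\ad b}a\in\g .
\]
If $a\in\n_0$, it follows that $a_t\in\n_0$. If $a\in\n_{1/2}$, then
\[
\|a_tv\|^2=\|ae^{tb}v\|^2\le c\,\langle e^{tb}v,(1+H)e^{tb}v\rangle=c\,\langle v,(1+H_t)v\rangle .
\]
Now $H_t\in\g$ is a finite sum of homogeneous elements of $\n_1$. By the Cauchy--Schwarz inequality over the energies, $|\langle v,H_tv\rangle|\le c'\langle v,(1+H)v\rangle$. So $a_t\in\n_{1/2}$.

In both cases, differentiating at $t=0$ shows that $[b,a]$ belongs to the same space as $a$.\qed

\end{document}
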